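\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dfn#1{{\em #1}}

\title[Fibered links and minimal splittings]{Fibered Links, Minimal Splittings and the Bennequin Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etnyre and Van Horn-Morris showed that a fibered link in a tight contact manifold attains the Bennequin bound exactly when its open book supports the contact structure up to Giroux torsion. We give a simpler proof, which like theirs needs only that the complement of the link be tight. We make the union of two pages convex, with the binding in its dividing set and with as few regions as possible. Such a surface has no essential bypass, and one system of product disks then identifies the contact structure.
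\end{abstract}

\maketitle

\section{Introduction}

A transverse link $L$ in a tight contact 3-manifold satisfies
\[
sl(L,\Sigma)\leq-\chi(\Sigma)
\]
for each of its Seifert surfaces $\Sigma$. This is due to Bennequin \cite{Be} for the standard $S^3$ and to Eliashberg \cite{El} in general. Hedden \cite{He} used Heegaard Floer homology to decide which fibered knots in $S^3$ attain equality. Etnyre and Van Horn-Morris \cite{EV} settled the question for fibered links in all tight contact manifolds. The purpose of this note is to simplify the proof of their theorem.

\subsection{Equality in the Bennequin bound}
Throughout, $M$ is a closed, connected, oriented 3-manifold, and contact structures are positive and cooriented. A \dfn{fibered link} $(L,\Sigma)$ is the binding of an open book together with a page, and $\xi_{(L,\Sigma)}$ is the contact structure that it supports \cite{TW}.

Suppose that a contact structure is the kernel of $f(s)\,dt+g(s)\,dx$ on an embedded $[-1,1]\times T^2$, so that the plane curve $(f,g)$ turns monotonically about the origin. To add a \dfn{full twist} along the torus is to replace $(f,g)$ by a curve of the same kind which agrees with it near $s=\pm1$ and makes one more turn. With $f$ even and $g$ odd, the operation also makes sense on the quotient by $(s,x,t)\mapsto(-s,-x,t+\tau)$, where $\tau$ is half the period of $t$. This quotient is a neighborhood of a Klein bottle, and the operation amounts to a \dfn{half-twist} along its boundary torus. \dfn{Adding Giroux torsion} means performing these operations in finitely many disjoint such neighborhoods in $M\setminus L$.

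\begin{thm}[Etnyre and Van Horn-Morris 2008, \cite{EV}]\label{main}
Let $(L,\Sigma)$ be a fibered link in a tight contact manifold $(M,\xi)$. Some transverse representative of $L$ has $sl(L,\Sigma)=-\chi(\Sigma)$ if and only if, up to isotopy, $\xi$ is $\xi_{(L,\Sigma)}$ or the result of adding Giroux torsion to it.
\end{thm}

As in \cite{EV}, the substance lies in a stronger statement.

\begin{thm}[\cite{EV}]\label{strong}
Let $(L,\Sigma)$ be a fibered link positively transverse to $\xi$. Suppose that $\xi$ is tight on $M\setminus L$ and that $sl(L,\Sigma)=-\chi(\Sigma)$. Then $\xi$ is isotopic, through contact structures transverse to $L$, either to $\xi_{(L,\Sigma)}$ or to the result of adding Giroux torsion to $\xi_{(L,\Sigma)}$ along tori that are incompressible in $M\setminus L$.
\end{thm}

Half-twists are also part of the description of the added torsion in \cite[Lemma~3.1]{EV}. They do not occur when $M\setminus L$ contains no Klein bottle. In Section~\ref{sec:klein}, which is not needed for the proofs, we show that both theorems would be false if they were forbidden.

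\subsection{The proof and its relation to earlier work}
Two pages form a Heegaard surface $S$. We make $S$ convex with $L$ in its dividing set, and minimize the number of \emph{regions} into which the dividing set cuts $S$. A bypass cuts two regions, each along an arc, and adds two bands. If neither arc separates its region then the number of regions cannot rise, and it falls as soon as one band joins different regions. Any essential bypass can be rotated into this position, so a minimal $S$ has none. The dividing arcs of a product disk must therefore run straight from one page to the other. This one fact shows that the monodromy preserves the dividing set, and it also determines $\xi$.

The framework comes from \cite{EV}: the surface $S$, first used in this way by Torisu \cite{To}, the annular negative regions, the use of bypass rotation, and the comparison with a twisted Thurston--Winkelnkemper form. Simplifying a convex fiber by bypasses goes back to Honda, Kazez and Mati\'c \cite{HKM1}. What is new is the quantity minimized and the resulting Lemma~\ref{key}. That lemma replaces the induction in \cite{EV} on the numbers of dividing curves and of null-homologous ones, together with its case analysis. The separate argument there for the invariance of the dividing set, which uses intersection numbers of closed curves, folding and the Imbalance Principle, disappears. We also need neither quasi-compatibility nor a theory of convex surfaces with transverse boundary.

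We know of no other proof of the general theorem. Baker and Etnyre \cite{BE} extend it to rational open books by reducing to it. Iida and Suzuki \cite{IS} have recently shown, using sutured Floer homology, that every link in the standard $S^3$ attaining the bound is strongly quasipositive. Their argument changes the contact structure and recovers it from the uniqueness of the tight structure on $S^3$.

\section{Preliminaries on convex surfaces}\label{sec:prelim}

Everything in this section is standard; see \cite{Gi1,Ho,Ge}. A closed convex surface $S$ has a neighborhood $S\times\R$ on which $\xi=\ker(\beta+u\,dz)$, where the 1-form $\beta$ and the function $u$ on $S$ satisfy
\begin{equation}\label{adapted}
u\,d\beta+\beta\wedge du>0.
\end{equation}
Conversely, if the characteristic foliation of $S$ is given by $\beta$ and \eqref{adapted} holds for some $u$, then $S$ is convex. The \dfn{dividing set} is $\Gamma_S=\{u=0\}$. The components of $S\setminus\Gamma_S$ are the \dfn{regions}, and they carry the sign of $u$. The foliation crosses $\Gamma_S$ from positive to negative regions, and each singular point has the sign of its region. We use the following results of Giroux.

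\begin{itemize}
\item \emph{Genericity.} After a $C^\infty$-small perturbation, a closed surface has a Morse--Smale foliation, and it is then convex. Let $G_-$ be the union of the negative singular points, their unstable separatrices and the attracting closed leaves, and define $G_+$ symmetrically. Any transverse multicurve in $S\setminus(G_+\cup G_-)$ that meets each leaf of this set once is a dividing set. The regions are neighborhoods of the components of $G_\pm$, onto which they retract.
\item \emph{Elimination.} An elliptic and a hyperbolic point of the same sign that are joined by a leaf can be cancelled by an isotopy supported near that leaf.
\item \emph{Giroux's criterion.} If $S\times\R$ is tight and $\Gamma_S$ is disconnected, then no dividing curve bounds a disk in $S$.
\end{itemize}

If a Seifert surface $\Sigma$ of a positively transverse link $L$ has nondegenerate singular points, of which $e_-$ are negative elliptic and $h_-$ are negative hyperbolic, then \cite{Be,El}
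\begin{equation}\label{sl}
sl(L,\Sigma)+\chi(\Sigma)=2(e_--h_-).
\end{equation}

The attaching arc $a$ of a bypass meets $\Gamma_S$ at its ends and at its midpoint. One half $a_-$ lies in a negative region $A$, and the other half $a_+$ lies in a positive region $P$. Let $X$ and $Y$ be the regions just beyond the outer ends of $a_-$ and $a_+$ respectively; see Figure~\ref{fig}.

\begin{lem}[Honda 2000, {\cite[Lemma~3.12]{Ho}}]\label{attach}
Pushing $S$ across the bypass gives a convex surface whose regions are obtained as follows. Cut $A$ along $a_-$ and join one side of the cut to $Y$ by a band. Cut $P$ along $a_+$ and join one side of the cut to $X$ by a band.
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\foreach \x in {-1,0,1} \draw[thick] (\x,-1)--(\x,1);
\draw[dashed] (-1,0)--(1,0);
\draw[dotted,thick] (-1,.7)--(0,.7) to[out=0,in=-90] (.5,1);
\node at (-.5,.17) {$a_-$}; \node at (.5,.17) {$a_+$};
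\node at (-1.2,.7) {$b$};
\node at (-1.45,-.6) {$X$}; \node at (-.5,-.6) {$A$};
\node at (.5,-.6) {$P$}; \node at (1.45,-.6) {$Y$};
\draw[->] (2,0)--(2.8,0);
\begin{scope}[xshift=4.6cm]
\draw[thick] (-1,1)--(-1,.6) to[out=-90,in=-90] (0,.6)--(0,1);
\draw[thick] (0,-1)--(0,-.6) to[out=90,in=90] (1,-.6)--(1,-1);
\draw[thick] (-1,-1) to[out=90,in=180] (0,0) to[out=0,in=-90] (1,1);
\draw[dotted,thick] (-1,.7)--(0,.7) to[out=0,in=-90] (.5,1);
\node at (-1.2,.7) {$b$};
\end{scope}
\end{tikzpicture}
\caption{A bypass attachment, up to reflection. The arc $b$ lies on the free side of $a$.}\label{fig}
\end{figure}

Call the side of $a$ on which the cut end of $A$ receives no band the \dfn{free side}.

\begin{lem}[Bypass rotation; Honda, Kazez and Mati\'c 2007, {\cite[Lemma~5.1]{HKM2}}]\label{rotate}
Let $b$ be an attaching arc disjoint from $a$, with $b_-$ a close parallel copy of $a_-$ on the free side. If there is a bypass along $a$ then, after Legendrian realization, there is one along $b$.
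\end{lem}

The half $b_+$ is otherwise arbitrary. The lemma holds because $b$ becomes a trivial arc once $a$ is attached, and trivial bypasses always exist.

Now let $S$ bound a tight handlebody containing disjoint compressing disks whose boundaries meet $\Gamma_S$, and do so transversely. An isotopy of $S$ through convex surfaces makes the boundaries Legendrian, and the disks can then be made convex \cite[Theorem~3.7 and Proposition~3.1]{Ho}. The dividing set $\Gamma_D$ of such a disk $D$ consists of arcs, whose ends alternate along $\partial D$ with the points of $\Gamma_S$.

\begin{lem}[Honda 2000, {\cite[\S3.4.4]{Ho}}]\label{find}
If $\Gamma_D$ has more than one arc, then each outermost half-disk of $D\setminus\Gamma_D$ gives a bypass for $S$. Its attaching arc lies in $\partial D$, and its midpoint is the point of $\Gamma_S$ in that half-disk.
\end{lem}

Say that two contact structures are \dfn{$S$-equivalent} if they are joined by a path of contact structures for all of which $S$ is convex with the same dividing set. Legendrian realization can be regarded as an $S$-equivalence. The last fact we need is the usual principle of convex disk decomposition, as used in \cite{Ho,To}.

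\begin{lem}\label{unique}
Let the Heegaard surface $S$ be convex for $\xi$ and $\xi'$, with the same signed regions. Cut each of its handlebodies $H$ into balls by disks as above. Suppose that, after $S$-equivalences which may depend on $H$, both structures are tight on $H$ and make its disks convex, with Legendrian boundary and the same dividing sets. Then $\xi$ and $\xi'$ are $S$-equivalent.
\end{lem}

Indeed, Giroux flexibility makes the structures agree near $S$ and the disks, and a tight structure on a ball is determined by its boundary \cite{El}.

\section{Fibered links and minimal splittings}\label{sec:proof}

In this section we prove the two theorems. Assume the hypotheses of Theorem~\ref{strong}. We may move the open book by any isotopy that keeps $L$ transverse. This is the same as deforming $\xi$ through structures transverse to $L$, and it preserves the hypotheses because transverse isotopies extend to contact isotopies.

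Let $S=\Sigma_0\cup-\Sigma_1$ be the smooth surface formed by two opposite pages. Its foliation crosses $L$ from $\Sigma_0$ into $\Sigma_1$. Signs on a page refer to the orientation of that page, so the two pages play symmetric roles. Whenever $S$ is convex, \emph{its invariant neighborhood and its two handlebodies are tight}, since the transverse contact flow pushes any compact subset of one of them off $S\supset L$.

\begin{Def}
We call $S$ a \dfn{convex splitting} if it is convex and $L\subset\Gamma_S$. We then write $\Gamma_S=L\sqcup\Gamma_0\sqcup\Gamma_1$ with $\Gamma_j\subset\Sigma_j$. A convex splitting is \dfn{minimal} if no other has fewer regions.
\end{Def}

The first step adapts the usual proof of the Bennequin inequality.

\begin{lem}\label{exist}
Convex splittings exist. In each of them the curves of $\Gamma_0$ and $\Gamma_1$ are noncontractible in the pages, and the negative regions of each page are annuli.
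\end{lem}

\begin{proof}
Among the positions of $S$ with Morse--Smale foliation, take one with the fewest singular points. Suppose that $\Sigma_0$ contains a negative elliptic point $p$. Every leaf ending at $p$ lies in the interior of $\Sigma_0$, so by elimination none comes from a negative hyperbolic point. Thus $p$ is a component of $G_-$, and its region is a disk. But $\Sigma_1$ is forward invariant, so it contains another component of $G_-$. This contradicts Giroux's criterion. Hence $e_-=0$ on $\Sigma_0$, and $h_-=0$ by \eqref{sl}. The same holds on $\Sigma_1$.

So the positive singular points of $S$ lie in $\Sigma_0$ and the negative ones lie in $\Sigma_1$. It follows that $L$ misses $G_+\cup G_-$. As $L$ is transverse to the leaves and meets each at most once, it can be taken as part of $\Gamma_S$.

In any convex splitting, the curves of $\Gamma_j$ are noncontractible by Giroux's criterion. The negative regions of $\Sigma_j$ are bounded by these curves, so none is a disk. By the Poincar\'e--Hopf theorem and \eqref{sl}, their Euler characteristics sum to $e_--h_-=0$. Hence all are annuli.
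\end{proof}

Call a bypass for a convex splitting \dfn{essential} if the midpoint of its attaching arc is not on $L$ and neither half of the arc cuts a disk off its region. Each handlebody bounded by $S$ is $\Sigma\times I$ with $\partial\Sigma\times I$ collapsed to $L$. A properly embedded arc $c\subset\Sigma$ gives a \dfn{product disk} $c\times I$. We call this disk \dfn{efficient} if its boundary is transverse to $\Gamma_S$ and forms no bigon with $\Gamma_0$ in $\Sigma_0$ or with $\Gamma_1$ in $\Sigma_1$. The next two lemmas are proved at the end of the section.

\begin{lem}\label{key}
A minimal splitting has no essential bypass, on either side.
\end{lem}

\begin{lem}\label{disks}
In either handlebody of a minimal splitting, the dividing set of an efficient product disk, made convex with Legendrian boundary, consists of parallel arcs running from $\Sigma_0$ to $\Sigma_1$. Moreover, the product structure of the handlebody carries $\Gamma_0$ to a multicurve isotopic to $\Gamma_1$.
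\end{lem}

\begin{proof}[Proof of Theorem~\ref{strong}]
Take a minimal splitting. We will add torsion to $\xi_{(L,\Sigma)}$ so as to produce the same dividing sets as $\xi$ on $S$ and on product disks.

By Lemma~\ref{disks} we can trivialize the two handlebodies so that the open book is $\Sigma\times\R/(p,t+2\pi)\sim(\phi(p),t)$, with its boundary collapsed to $L$, and
\[
S=\{t=0,\pi\},\qquad \Gamma_S=L\cup(\Gamma\times\{0,\pi\}),\qquad \phi(\Gamma)=\Gamma.
\]
Here $\phi$ is the identity near $\partial\Sigma$, so it permutes the negative annuli. Write these as $\{|s|<\frac12\}$ inside a disjoint union $U$ of annuli $[-1,1]\times S^1$ with oriented coordinates $(s,x)$. After an isotopy preserving $\Gamma$, the map $\phi$ permutes the components of $U$ by maps $(s,x)\mapsto\pm(s,x)$.

\smallskip\noindent{\bf Contact forms on the open book.}
Use $r^2$ as the boundary coordinate of $\Sigma$, where $(r,t)$ are polar coordinates normal to $L$. Let $u$ be a $\phi$-invariant function on $\Sigma$ that vanishes on $\partial\Sigma$ and is positive just inside. Let $\beta_t$ be 1-forms satisfying \eqref{adapted} on all of $\Sigma$, independent of $t$ near $\partial\Sigma$, with $\beta_{t+2\pi}=\phi^*\beta_t$. Then
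\[
\alpha=u\,dt+\epsilon\beta_t
\]
is smooth on $M$. It is a contact form for small $\epsilon>0$, because
\[
\alpha\wedge d\alpha=\epsilon\,(u\,d\beta_t+\beta_t\wedge du)\wedge dt+O(\epsilon^2).
\]
By \eqref{adapted} on the two pages, $S$ is convex with dividing set $\{u=0\}$. (To get a smooth function on $S$, replace $\pm u$ very near $L$ by a multiple of $\pm\sqrt u$.) Condition \eqref{adapted} is convex in $\beta$. So any one solution $\beta$ gives such a family, by interpolating linearly from $\beta$ to $\phi^*\beta$, and up to $S$-equivalence $\xi_u=\ker\alpha$ depends only on $u$.

\smallskip\noindent{\bf Adding the torsion.}
We first put $\xi_{(L,\Sigma)}$ in standard form over $U$; compare \cite{Ma}. Take an area form on $\Sigma$ equal to $ds\wedge dx$ on $U$, and a primitive $\lambda$ that is positive on $\partial\Sigma$. Since $\phi|_U$ has finite order $N$, averaging the forms $(\phi^k)^*\lambda$, $0\le k<N$, makes $\lambda|_U$ invariant. After adding an exact form supported near $U$ we have $\lambda=(\kappa+s)\,dx$ on $U$, with $\kappa$ locally constant. This is still invariant, since the periods have not changed.

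Let $u_0=1$ outside a thin collar of $\partial\Sigma$. In the collar let $u_0$ decrease along the Liouville flow of $\lambda$, vanishing transversely on $\partial\Sigma$. The pair $(u_0,\lambda)$ satisfies \eqref{adapted}. The resulting $\alpha$ is positive on $L$, and $d\alpha$ is positive on the open pages. Thus $\xi_{u_0}=\xi_{(L,\Sigma)}$.

On $U$, replace the pair $(1,(\kappa+s)\,dx)$ by $(f(s),g(s)\,dx)$, where $(f,g)$ makes one more turn than $(1,\kappa+s)$ and $f<0$ exactly for $|s|<\frac12$. Condition \eqref{adapted} reads $fg'-gf'>0$, so it still holds. Make the choice on one annulus in each $\phi$-orbit and transport it by $\phi$. If the first return map of that annulus is $-\mathrm{id}$, then $\kappa=0$ by invariance, and we take $f$ even and $g$ odd.

Call the new pair $(u,\beta)$. By construction, $\xi_u$ results from $\xi_{(L,\Sigma)}$ by adding Giroux torsion in the mapping torus of $U$; if $U$ is empty, nothing is added. The tori involved are suspensions of noncontractible curves in the fiber, so they are incompressible in $M\setminus L$.

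\smallskip\noindent{\bf Comparison.}
The structures $\xi$ and $\xi_u$ give $S$ the same signed regions. Choose disjoint arcs $c_i$ that cut $\Sigma$ into disks and form no bigons with $\Gamma$. In either handlebody $H$ the disks $c_i\times I$ are efficient, so for $\xi$ their dividing arcs run from page to page.

Legendrian realize the $c_i$ on $\Sigma_0$, restrict the invariant form of $\xi$ on $S\times\R$ to this page, and rescale it. Identifying the page with $\Sigma$, we get a tight contact form $\beta'+u\,dz$ on $\Sigma\times\R$ with $\beta'|_{c_i}=0$. Up to $S$-equivalence we may define $\xi_u$ by a family with $\beta_t=\beta'$ throughout $H$. Then $\xi_u$ is tight on $H$, since $z=t/\epsilon$ embeds the interior of $H$ in $\Sigma\times\R$. On $c_i\times I$ the form $\alpha$ restricts to $u\,dt$. This disk therefore has Legendrian boundary and is divided by arcs $\{p\}\times I$, one between each two consecutive zeros of $u|_{c_i}$.

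By Lemma~\ref{unique}, $\xi$ and $\xi_u$ are $S$-equivalent. The link $L\subset\Gamma_S$ stays transverse during the equivalence, and Gray's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{strong} gives one direction. For the other, a page has no negative singular points for $\xi_{(L,\Sigma)}$, so $sl(L,\Sigma)=-\chi(\Sigma)$ by \eqref{sl}. Where torsion is added, the old and new planes both contain the line spanned by $\partial_s$. Rotation about this line gives an isomorphism between the two oriented plane bundles which is the identity near $L$. So the self-linking number does not change.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that there is an essential bypass along $a$. The arc lies in one page, say $\Sigma_0$. In the notation of Lemma~\ref{attach}, $A$ is an annulus and $a_-$ joins its two boundary circles, so $A\setminus a_-$ is connected.

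We may assume that $P\setminus a_+$ is connected too. If it is not, its component on the free side is not a disk. That component therefore contains a nonseparating arc which starts next to the midpoint of $a$ and ends on $\partial P$. Lemma~\ref{rotate} lets us replace $a_+$ by this arc.

We may also assume that $X\neq P$ or $Y\neq A$. Indeed, if $X=P$ then both circles of $\partial A$ lie in $\partial P$. A page contains no closed surface, so $P$ has a third boundary circle. As $P\setminus a_+$ is connected, Lemma~\ref{rotate} lets us replace $a_+$ by an arc ending on that circle. The new arc joins different boundary circles, so it is nonseparating, and now $Y\ne A$.

Push $S$ across the bypass. In Lemma~\ref{attach} neither cut disconnects a region, and at least one band joins two different regions. So the new surface $S'$ has fewer regions. If $a$ misses $L$, then $S'$ is a convex splitting, which contradicts minimality.

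If $a_+$ ends on a component $K$ of $L$, we must also return $K$ to the dividing set. Before attaching the bypass, slide $K$ slightly along the leaves into $Y$, and keep the attachment away from it. The attachment joins the disk $A\setminus a_-$ to the thin negative collar of $K$ just created. So in $S'$ the curve $K$ and a dividing curve $C$ cobound a negative annulus $B$, which is a collar of $K$ in its page.

On $(B\setminus C)\times\R$ we have $\xi=\ker(\mu-dz)$ with $d\mu<0$. Foliate $B$ by circles $K_\sigma$ going from $K$ to $C$, oriented like $K$. Those near $K$ or $C$ are positively transverse, and Stokes' theorem gives $\int_{K_\sigma}\mu\geq\int_K\mu>0$ for every $K_\sigma\neq C$. Hence there is a function $h$, supported in the interior of $B$, with $\mu-dh>0$ along all these circles: choose it on each circle and patch with a partition of unity in $\sigma$. The graph $z=h$ over $B$ is then foliated by transverse circles. Move $S'$ to the graph, slide $K$ through these circles to $C$, and move the surface back. This keeps $L$ transverse and makes $S'$ a convex splitting, again contradicting minimality.
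\end{proof}

\begin{proof}[Proof of Lemma~\ref{disks}]
Let $D$ be the disk. Its boundary meets $L$ in two points. If $\Gamma_D$ is a single arc, that arc separates them. Otherwise each outermost half-disk gives a bypass by Lemma~\ref{find}. By efficiency this bypass is essential unless the half-disk contains a point of $L$. By Lemma~\ref{key}, the tree dual to $\Gamma_D$ thus has only two leaves, one at each point of $L$, and so it is a path. Hence the arcs are parallel and run from $\Sigma_0$ to $\Sigma_1$. Counting their ends on the two pages gives
\[
|\partial D\cap\Gamma_0|=|\partial D\cap\Gamma_1|.
\]

Now cut $\Sigma$ into hexagons by disjoint arcs $c_i$. (Use one arc if $\Sigma$ is an annulus and none if it is a disk.) Isotope the product structure so that all the disks $c_i\times I$ are efficient. Neither $\Gamma_0$ nor $\Gamma_1$ has a contractible component, so each meets every piece in arcs joining different sides. Each is therefore determined up to isotopy by the numbers of times it meets the $c_i$, and we have just seen that these numbers agree.
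\end{proof}

\section{Half-twists and Klein bottles}\label{sec:klein}

In this section we show that half-twists cannot be left out of the theorems. Let $M$ be the link of the singularity $z_1^2+z_2^3+z_3^9=0$, with the open book $\arg z_3$. The page is a once-punctured torus and the monodromy acts as $-1$ on its homology. So $H_1(M)=(\Z/2)^2$, and every nonseparating curve in a page is nonzero in $H_1(M)$. The canonical contact structure $\xi_0$ has a Reeb flow given by the circle action with weights $(9,6,2)$, and so it is supported by this open book. The orbit space is the hyperbolic orbifold $S^2(2,2,2,3)$, and the binding $L$ lies over the cone point of order $3$.

Over an arc joining two cone points of order $2$ lies a Klein bottle, which meets each page in a nonseparating curve. Near it $\xi_0=\ker(dt+s\,dx)$, where $(s,x,t+2\pi)\sim(-s,-x,t)$ and $\partial_t$ generates the action. Let $\xi_1$ be the result of adding a half-twist along the boundary of this neighborhood. As in the proof of Theorem~\ref{main}, $sl(L,\Sigma)=-\chi(\Sigma)$ for $\xi_1$.

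The structure $\xi_1$ is circle-invariant, and its Legendrian orbits lie over one curve, which has two cone points on each side. Pass to a finite cover that is a circle bundle over a closed surface. There the Legendrian fibers lie over noncontractible curves, and an invariant structure with this property is tight \cite[\S4]{Gi2}. Hence $\xi_1$ is tight.

The first obstruction to a homotopy between two nowhere zero 1-forms is dual to the curve along which, generically, they are negative multiples of each other. For $dt+s\,dx$ and $f\,dt+g\,dx$ we can arrange that this happens exactly on $\{s=0\}$. Add $\eta(s)\cos(t/2)\,ds$ to the second form, where $\eta$ is an even bump function. The locus becomes the transversely cut curve $\{s=0,\ t=\pi\}$, which is nonzero in $H_1(M)$. So $\xi_1$ is not homotopic to $\xi_0$ as a plane field. For a full twist along a torus, on the other hand, adding $\eta(s)\,ds$ makes the locus empty, so the homotopy class does not change. Thus $\xi_1$ cannot be obtained from $\xi_{(L,\Sigma)}$ by full twists alone.

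\begin{thebibliography}{99}

\bibitem{BE} K.~Baker and J.~Etnyre, \emph{Rational linking and contact geometry}, arXiv:0901.0380.

\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{El} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem{EV} J.~Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse knots and the Bennequin bound}, Int. Math. Res. Not. (2011), 1483--1509. Numbering follows the March 2008 version, arXiv:0803.0758.

\bibitem{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Gi1} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem{Gi2} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001), 218--262.

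\bibitem{He} M.~Hedden, \emph{An Ozsv\'ath--Szab\'o Floer homology invariant of knots in a contact manifold}, Adv. Math. \textbf{219} (2008), 89--117.

\bibitem{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Tight contact structures on fibered hyperbolic 3-manifolds}, arXiv:math/0110104.

\bibitem{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449; arXiv:math/0510639.

\bibitem{IS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

\bibitem{Ma} P.~Massot, \emph{Reducible monodromies and prelagrangian tori}, unpublished note, 2011.

\bibitem{TW} W.~Thurston and H.~Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.

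\bibitem{To} I.~Torisu, \emph{Convex contact structures and fibered links in 3-manifolds}, Int. Math. Res. Not. (2000), 441--454.

\end{thebibliography}

\end{document}
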